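\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Periodically driven random Ising chain : \\
the Strong Disorder RG eigenstates are exact up to a quasi-local unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-space renormalization provides approximate Floquet eigenstates for the kicked random Ising chain, with no control on their error. For arbitrary angles, we give a Strong Disorder rule that groups the Majorana fermions into pairs. We prove that the product states of these pairs, dressed by a single free-fermion unitary, form an exact eigenbasis. The distance over which this unitary spreads a Majorana fermion has bounded moments of every order $p<3/2$, on average over sites and samples. This holds at any disorder strength, in the four phases, on the critical lines and at the multicritical point. At criticality the exponent $3/2$ is optimal.
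\end{abstract}

\maketitle

\section{Introduction}

The stationary states of a periodically driven system are the eigenstates of its evolution operator over one period. In random spin chains they can be localized, and they then organize into phases, some of which have no static counterpart \cite{khemani,else}. The basic example is the open kicked Ising chain
\begin{eqnarray}
U=e^{ iT_1\sum_{n=1}^N h_n\sigma^x_n}\ e^{ iT_0\sum_{n=1}^{N-1}J_n\sigma^z_n\sigma^z_{n+1}}
\label{U}
\end{eqnarray}
Monthus \cite{monthus} proposed to construct its eigenstates by real-space renormalization, extending Fisher's Strong Disorder RG \cite{fisher,review} and its version for excited states \cite{rsrgx}. For angles $T_1h_n$ and $T_0J_n$ in $[-\pi/4,\pi/4]$, she obtained approximate rules for their tangents, and concluded that the transition is governed by the Infinite Disorder Fixed Point. Berdanier, Kolodrubetz, Parameswaran and Vasseur \cite{berd1,berd2} then allowed angles close to $0$ or to $\pi/2$. They found perturbatively two decoupled Majorana chains, at quasi-energies $0$ and $\pi$, which can be critical separately or together.

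At finite disorder, the states produced by these procedures are not eigenstates. The first decimations make errors of order one, and later ones fail when two couplings are comparable \cite{hoyos}. Numerical work on static chains nevertheless finds the exact modes near the sites selected by the RG \cite{juhasz,kantha}. The closest published proofs that we know concern classical problems. Bovier and Faggionato \cite{bovier} justified the RG for the eigenvalues below $e^{-c\sqrt N}$ of Sinai's walk in a box of size $N$. Collin, Giacomin and Hu \cite{collin} proved the RG picture \cite{fldm} of the domain walls in the random field Ising chain. A many-body eigenstate, however, involves all modes at all scales at once.

Our goal is to turn the RG construction of the Floquet eigenstates into an exact statement, and to determine the range of its corrections. Section \ref{sec_model} gives the RG rule for arbitrary angles and states the result. Section \ref{sec_map} maps the spectral problem onto a classical chain, and section \ref{sec_loc} bounds the size of the modes. The RG pairs are identified with exact modes in section \ref{sec_id}, and the unitary is constructed in section \ref{sec_W}. Section \ref{sec_an} proves optimality and derives the entanglement of the eigenstates. We conclude in section \ref{sec_conc}.

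\section{Kicked random Ising chain at arbitrary angles}
\label{sec_model}

\subsection{Majorana modes}

With $\gamma_{2n-1}=\sigma^z_n\prod_{n'<n}\sigma^x_{n'}$ and $\gamma_{2n}=\sigma^y_n\prod_{n'<n}\sigma^x_{n'}$, Eq. \ref{U} becomes
\begin{eqnarray}
U=\prod_{l\ {\rm odd}}e^{-\theta_l\gamma_l\gamma_{l+1}}\prod_{l\ {\rm even}}e^{-\theta_l\gamma_l\gamma_{l+1}},
\qquad \theta_{2n-1}=T_1h_n,\quad \theta_{2n}=T_0J_n
\label{gates}
\end{eqnarray}
We call $j=1,..,2N$ the sites, and the bond $l$ joins the sites $l$ and $l+1$. We set $t_l=|\tan\theta_l|$ and $\zeta_l=\ln t_l$, with $\zeta_0=\zeta_{2N}=-\infty$.

We assume that the angles are independent, that their law depends only on the parity of $l$, and that $\zeta_l$ has a bounded density and some finite exponential moment. This holds whenever the angles have bounded densities on the circle. The disorder average is denoted by an overline. The constants $C,c>0$ may change from line to line and never depend on $N$. The four phases are labelled by the signs of
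\begin{eqnarray}
\delta_0=\overline{\ln|\tan T_0J|}-\overline{\ln|\tan T_1h|},\qquad
\delta_\pi=\overline{\ln|\tan T_0J|}+\overline{\ln|\tan T_1h|}
\end{eqnarray}
which govern the edge modes at quasi-energies $0$ and $\pi$ (see \cite{duque}).

Writing $\gamma(v)=\sum_jv(j)\gamma_j$, one has $U\gamma(v)U^\dagger=\gamma(Ov)$. Here $O=O_{\rm odd}O_{\rm even}$, and the gate $l$ rotates the plane $(l,l+1)$ by the angle $2\theta_l$. The eigenvalues $e^{\pm i\epsilon_k}$ of $O$ are simple, with $0<\epsilon_k<\pi$ (section \ref{sec_phase}). Up to a phase,
\begin{eqnarray}
U=\prod_{k=1}^Ne^{-\frac{\epsilon_k}{2}\gamma(u_k)\gamma(v_k)}
\label{normal}
\end{eqnarray}
where $(u_k,v_k)$ is any suitably oriented orthonormal basis of the $k$-th invariant plane. The mode $k$ is described by
\begin{eqnarray}
y_k=\ln\tan\frac{\epsilon_k}{2},\qquad \Pi_k=u_ku_k^T+v_kv_k^T,\qquad \rho_k(j)=\Pi_k(j,j)
\end{eqnarray}
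Its total weight is $\sum_j\rho_k(j)=2$, while $\sum_k\rho_k(j)=1$. We write $\rho_k(S)$ for its weight in a set $S$.

\subsection{Strong Disorder RG rule}

(a) The site $j$ is put in the {\it chain $0$} if $\zeta_{j-1}$ and $\zeta_j$ have the same sign, and in the {\it chain $\pi$} otherwise. Each chain has an even number of sites.

(b) Two consecutive sites $a<b$ of the same chain are joined by a link of {\it height} $g_{ab}=\sum_{l=a}^{b-1}|\zeta_l|$.

(c) In each chain, the lowest link is decimated. Its sites become an {\it RG pair} $(a,b)$ of height $g_{ab}$, and the two adjacent links merge into a link of height
\begin{eqnarray}
g^R=g_{\rm left}+g_{\rm right}-g_{ab}
\label{rule}
\end{eqnarray}
At the end of a chain, the single adjacent link is discarded. This step is repeated until all sites are paired.

When all $t_l<1$, the chain $\pi$ is empty and Eq. \ref{rule} is the rule $t^R=t_{\rm left}t_{\rm right}/t$ of \cite{monthus}. The splitting into two chains is the idea of \cite{berd1,berd2}, made explicit here without any small parameter. The $2^N$ RG states $|\tau\rangle$ are defined by $i\gamma_a\gamma_b|\tau\rangle=\tau_{ab}|\tau\rangle$, with $\tau_{ab}=\pm1$.

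\subsection{Discussion and statement of the result}

Any orthogonal matrix $W$ is implemented by a unitary ${\cal W}$, with ${\cal W}\gamma_a{\cal W}^\dagger=\sum_jW_{ja}\gamma_j$. We measure its range by
\begin{eqnarray}
{\cal D}_p(W)=\sum_{j,a}W_{ja}^2\,|j-a|^p
\end{eqnarray}

{\bf Theorem.} {\it Let $0<\alpha<1/2$ and $p=3/2-\alpha$. For every $N$ and almost every sample, there is an orthogonal matrix $W$ such that, up to a phase,
\begin{eqnarray}
{\cal W}^\dagger U{\cal W}=\prod_{{\rm RG\ pairs}\ (a,b)}e^{-\frac{\epsilon_{ab}}{2}\gamma_a\gamma_b}
\label{main}
\end{eqnarray}
with the following properties, where $C$ depends only on $\alpha$ and on the two laws.

(i) The range is bounded : $\overline{{\cal D}_p(W)}\le CN$.

(ii) For $1\le\Gamma\le\sqrt N$, the mean number of pairs with $\Gamma\le g_{ab}<2\Gamma$ and $|\ln\tan(\epsilon_{ab}/2)\pm g_{ab}|>\Gamma^\alpha$ is at most $CN\Gamma^{-3+\alpha}$. The upper sign refers to the chain $0$.

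(iii) Conversely, let $\delta_0=0$ or $\delta_\pi=0$, and let $3/2<p'\le2$. For large $N$, every $W$ that brings $U$ to the form of Eq. \ref{main}, with any pairing whatsoever, satisfies $\overline{{\cal D}_{p'}(W)}\ge cN^{p'-1/2}$.}

The states ${\cal W}|\tau\rangle$ thus form an exact eigenbasis, and the operators $i{\cal W}\gamma_a\gamma_b{\cal W}^\dagger$ are exactly conserved. It matters that $p$ exceeds $1$. At criticality the mean length of the RG pairs diverges (section \ref{sec_ent}), while the mean range of ${\cal W}$ stays finite. The bound (ii) should be compared with the total number, of order $N\Gamma^{-2}$, of pairs at this scale in a critical chain \cite{fisher}.

\section{Exact mapping onto a classical random field chain}
\label{sec_map}

Unitary band matrices such as $O$ are known to govern the Lee-Yang zeros of Ising chains \cite{damanik}. We need a relation of this kind for the spectral projectors.

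\subsection{Expansion of the evolution operator}

Each gate of Eq. \ref{gates} is proportional to $1-\tan\theta_l\,\gamma_l\gamma_{l+1}$. Expand the product, and set $\eta_l=1$ if the second term is picked and $\eta_l=0$ otherwise, with $\eta_0=\eta_{2N}=0$. One obtains the monomial $\gamma_B=\prod_{j\in B}\gamma_j$, where $B=\{j:\eta_{j-1}\ne\eta_j\}$, with a coefficient of modulus $\prod_lt_l^{\eta_l}$. Different $\eta$ give different $B$.

As in \cite{prosen}, view $\gamma_B$ as the Fock state of auxiliary fermions $c_j$ with occupied set $B$. This identification commutes with rotations of the Majorana operators, so Eq. \ref{normal} shows that $U$ is a paired state. Multiplying each component by $e^{-y|B|/2}$ gives
\begin{eqnarray}
|\Omega_y\rangle\propto\prod_k\left[1-e^{y_k-y}c^\dagger(u_k)c^\dagger(v_k)\right]|0\rangle,
\qquad |\langle B|\Omega_y\rangle|^2\propto e^{-y|B|}\prod_lt_l^{2\eta_l}
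\label{bcs}
\end{eqnarray}
The two chains correspond to two changes of variables :
\begin{eqnarray}
{\rm chain}\ 0&:&\quad g=-y,\quad g_k=-y_k,\quad \xi_l=(-1)^l\zeta_l,\quad s_l=(-1)^l(2\eta_l-1)\nonumber\\
{\rm chain}\ \pi&:&\quad g=y,\quad g_k=y_k,\quad \xi_l=\zeta_l,\quad s_l=2\eta_l-1
\end{eqnarray}
In both cases $s_0=s_{2N}=-1$. Call the site $j$ a {\it wall} if $s_{j-1}\ne s_j$, and let $n_j$ be the indicator of this event. The walls are the empty sites in the first case and the occupied sites in the second. The probability in Eq. \ref{bcs} is then the Gibbs measure of a random field Ising chain,
\begin{eqnarray}
P_g(s)\propto e^{-E_g(s)},\qquad E_g(s)=g\sum_jn_j-\sum_{l=1}^{2N-1}\xi_ls_l
\end{eqnarray}
By Eq. \ref{bcs}, the one-body density matrix of the walls is the smoothed spectral projector
\begin{eqnarray}
G_g=\sum_k\frac{\Pi_k}{1+e^{2(g-g_k)}}
\end{eqnarray}
For $i\le l<j$ and $\sigma=\pm1$, this gives three relations :
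\begin{eqnarray}
G_g(j,j)=P_g(n_j=1),\qquad |G_g(i,j)|\le2\sqrt{P_g(s_l\ne\sigma)},\qquad G_g(i,j)^2\ge-{\rm Cov}_g(n_i,n_j)
\label{three}
\end{eqnarray}
For the second one, note that $c_i^\dagger c_j$ only connects configurations that differ by the flip of $s_i,..,s_{j-1}$. One of the two has $s_l\ne\sigma$, and the Cauchy-Schwarz inequality applies. The third one is Wick's theorem, ${\rm Cov}_g(n_i,n_j)=|\langle c_ic_j\rangle|^2-|\langle c_i^\dagger c_j\rangle|^2$.

\subsection{Ground states and RG pairs}

Fix one of the two chains, and let $s^g$ minimize $E_g$ for $g>0$. As in \cite{fldm,collin}, $s^g$ is given by the RG. We include the short argument.

If two adjacent bonds have fields of the same sign and opposite spins, flipping the misaligned spin lowers the energy. Walls therefore sit at sign changes of $\xi$, which are exactly the sites of the chain. Each link acts as one spin in a field of modulus $g_{ab}$, with alternating signs. If all heights exceed $g$, it is optimal to align every link with its field.

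Otherwise consider the lowest link. Walls at both its ends are excluded by flipping it. A wall at exactly one end is excluded by flipping it if it is misaligned, and by flipping it together with its misaligned neighbor if it is aligned. The link is thus locked to both neighbors, which is Eq. \ref{rule}.

Hence {\it the walls of $s^g$ are the sites of the pairs with $g_{ab}>g$}, and $s^g$ flips between $a$ and $b$ when $g$ crosses $g_{ab}$. Introduce the random walk $V_j=\sum_{l=1}^{j-1}\xi_l$, whose drift per site is $\mu=\delta_0/2$ or $\mu=\delta_\pi/2$. Minimality gives the following two facts, and the third follows from them.
\begin{itemize}
\item Between two consecutive walls, $V$ changes by at least $g$.
\item Each wall is a minimum or a maximum of $V$ over its two adjacent domains.
\item The range $\max V-\min V$ on $[a,b]$ equals $|V_b-V_a|=g_{ab}$.
\end{itemize}
By the local limit theorem \cite{petrov}, a sum of $r$ consecutive fields has a density at most $C/\sqrt r$. Cutting an interval of length $r$ into pieces of length $CY^2$, one obtains for $Y\ge1$
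\begin{eqnarray}
{\rm Prob}(\text{the range of $V$ on this interval is at most }Y)\le Ce^{-cr/Y^2}
\label{strip}
\end{eqnarray}

\section{Localization of the Floquet modes}
\label{sec_loc}

In this section we prove, for all $Y\ge1$,
\begin{eqnarray}
\overline{\sum_{k:\,|y_k|\le Y}\rho_k(i)\rho_k(j)}\le CY\,e^{-c|i-j|/Y^2}
\label{loc}
\end{eqnarray}
The method is that of Kunz and Souillard \cite{ks,dss}. The new point is to follow the decay rate as $\epsilon$ approaches $0$ or $\pi$.

\subsection{Phase recursion}
\label{sec_phase}

Let $O\psi=e^{i\epsilon}\psi$ and $\chi=e^{-i\epsilon/2}O_{\rm even}\psi$, so that $O_{\rm odd}\chi=e^{i\epsilon/2}\psi$. At the site $j$, call $(x_j,z_j)$ the input and output amplitudes of the gate on its left, and $(x_j',z_j')$ those of the gate on its right. The two inputs are $\psi_j$ and $\chi_j$. The equations read
\begin{eqnarray}
&&z_j=e^{i\epsilon/2}x_j',\qquad z_j'=e^{i\epsilon/2}x_j,\qquad z_1=x_1,\qquad z'_{2N}=x'_{2N}\nonumber\\
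&&z_l'-x_l'=-\tan\theta_l\,(z_{l+1}+x_{l+1}),\qquad z_{l+1}-x_{l+1}=\tan\theta_l\,(z_l'+x_l')
\label{scatt}
\end{eqnarray}
They determine $\psi$ from $\psi_1$, so the spectrum is simple. Since $O\in SO(2N)$, this also excludes the eigenvalues $\pm1$. Setting $z_j=e^{2i\phi_j}x_j$ and $z_j'=e^{2i\phi_j'}x_j'$, one finds real phases that satisfy, modulo $\pi$,
\begin{eqnarray}
\phi_1=0,\qquad\phi_j+\phi_j'=\frac\epsilon2,\qquad\tan\phi_l'\tan\phi_{l+1}=t_l^2,\qquad\phi'_{2N}=0
\label{phases}
\end{eqnarray}
Normalize $|\psi_j|^2=\rho_k(j)$. The second line of Eq. \ref{scatt} shows that the two expressions
\begin{eqnarray}
F_k(l)\equiv\rho_k(l)\frac{\sin2\phi_l'}{\sin\epsilon_k}=\rho_k(l+1)\frac{\sin2\phi_{l+1}}{\sin\epsilon_k}
\end{eqnarray}
coincide, with $F_k(0)=F_k(2N)=0$. Differentiating Eq. \ref{phases} gives $\rho_k(l)d\phi_l'+\rho_k(l+1)d\phi_{l+1}=F_k(l)\sin\epsilon_k\,d\zeta_l$. We sum over $l$ and use $dy=d\epsilon/\sin\epsilon$. Together with $\sin\epsilon\le|\sin2\phi_j|+|\sin2\phi_j'|$, this yields
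\begin{eqnarray}
\frac{\partial y_k}{\partial\zeta_l}=F_k(l),\qquad\rho_k(j)\le|F_k(j-1)|+|F_k(j)|
\label{hf}
\end{eqnarray}

\subsection{Average over the disorder}

In the variables $r=\tan\phi$ and $w=\ln|r|$, the relation at a site is
\begin{eqnarray}
r'=\frac{e^y-r}{1+e^yr},\qquad\left|\frac{dw_j'}{dw_j}\right|=\left|\frac{F_k(j-1)}{F_k(j)}\right|
\label{mobius}
\end{eqnarray}
where the derivative is taken at fixed $y$. Fix two bonds $i\le j$, and all variables except $\zeta_j$, whose density is $\varpi_j$. For a given $y$, the recursion from the left gives $r_j'$ and the recursion from the right gives $r_{j+1}$. Then $y$ is in the spectrum exactly when $r_j'r_{j+1}>0$ and $\zeta_j=\frac12\ln(r_j'r_{j+1})$. Changing variables from $\zeta_j$ to $y_k$ with Eq. \ref{hf}, we get
\begin{eqnarray}
\overline{\sum_{|y_k|\le Y}|F_k(i)F_k(j)|^{1/2}}=\int_{-Y}^Ydy\ \overline{\varpi_j\left(\tfrac12\ln(r_j'r_{j+1})\right)\prod_{l=i+1}^j\left|\frac{dw_l'}{dw_l}\right|^{1/2}}
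\label{ksformula}
\end{eqnarray}
where the integrand is zero if $r_j'r_{j+1}<0$. On $L^2(\mathbb R,dr/|r|)$, define the unitary $({\sf R}f)(r)=|dw'/dw|^{1/2}f(r')$ and the contractions $({\sf K}_lf)(r)=\overline{f(t_l^2/r)}$. For $i=j$ the integrand is bounded. For $i<j$ it equals
\begin{eqnarray}
\langle f_0,{\sf R}{\sf K}_{i+1}{\sf R}\cdots{\sf K}_{j-1}{\sf R}f_1\rangle
\label{chainop}
\end{eqnarray}
Here $f_0$ is the density of $r_{i+1}$, and $f_1(r)$ is the average of $\varpi_j(\frac12\ln(rr_{j+1}))$ over $r_{j+1}$. Both are bounded by constants in $L^1$ and in $L^\infty$, hence in $L^2$.

Let ${\sf P}$ project onto the wave numbers $|q|\le q_0\le1$ conjugate to $w$, on each half-line of $r$. The operator ${\sf K}_l$ is a reflection composed with a convolution in $w$. It therefore commutes with ${\sf P}$, and
\begin{eqnarray}
\|{\sf K}_lf\|^2\le\|f\|^2-cq_0^2\|(1-{\sf P})f\|^2
\end{eqnarray}
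Let $A=\{|w|\le|y|+1\}$. Outside $A$, Eq. \ref{mobius} puts $w'$ within $\ln\frac{e+1}{e-1}<1$ of $y$ or of $-y$, so that $1_{A^c}{\sf R}1_{A^c}=0$. The Hilbert-Schmidt norm on each half-line gives $\|1_A{\sf P}\|^2\le2q_0(|y|+1)/\pi$. With $q_0=1/[12(|y|+1)]$ we obtain $\|{\sf PRP}\|\le2\|1_A{\sf P}\|\le1/2$.

For a unit vector $f$, either $\|(1-{\sf P})f\|\ge1/8$, and ${\sf K}_{l+1}$ contracts it, or $\|{\sf PRK}_{l+1}f\|\le5/8$, and the next factor ${\sf K}_l$ does. Hence
\begin{eqnarray}
\|{\sf K}_l{\sf R}{\sf K}_{l+1}\|\le1-\frac{c}{1+y^2}
\end{eqnarray}
So Eq. \ref{chainop} is at most $Ce^{-c(j-i)/(1+y^2)}$. Eq. \ref{loc} follows from Eqs \ref{hf} and \ref{ksformula}, since $\rho_k(j)\le\rho_k(j)^{1/2}$.

\section{Identification of the RG pairs with exact modes}
\label{sec_id}

\subsection{Scales and regular tiles}

Fix one of the two chains, a small $\kappa>0$ and a large $\Gamma_0$. A pair or a mode has the {\it scale} $\Gamma\in\{\Gamma_0,2\Gamma_0,4\Gamma_0,..\}$ if $g_{ab}$ or $g_k$ lies in $[\Gamma,2\Gamma)$. Up to integer parts, we set
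\begin{eqnarray}
m=\Gamma^\kappa,\qquad\ell=\Gamma^{2-\kappa},\qquad L=\Gamma^{2+\kappa},\qquad L_*=\min(L,2N),\qquad\Gamma_*=\min(\Gamma,\sqrt N)
\end{eqnarray}
A quantity is {\it negligible} if it is at most $C\exp(-\Gamma^c)$, and $\approx$ denotes equality up to such a quantity. In exponents, $O(\kappa)$ involves an absolute constant.

Cut the sites into tiles $\Lambda$ of length $L$, the last one possibly shorter. Let $\Lambda_r$ be the set of sites within distance $rL$ of $\Lambda$. The tile is {\it regular} if the following holds for intervals and sites $i$ in $\Lambda_{10}$.

(R1) The range of $V$ on every interval of length $L$ is at least $13\Gamma$.

(R2) If $\mu=0$, its range on every interval of length at most $4\ell$ is at most $\Gamma/8$. If $\mu\ne0$, its increment over every interval of length $r$ is within $m+|\mu|r/2$ of $\mu r$.

(R3) One has $\sum_{|y_k|\le4\Gamma}\sum_{j:|j-i|>L}\rho_k(i)\rho_k(j)|j-i|^2\le\exp(-\Gamma^{\kappa/2})$.

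A tile is irregular with negligible probability, by Eq. \ref{strip}, the exponential Chebyshev inequality and Eq. \ref{loc} respectively. On a regular tile, (R1) shows that a pair of height at most $4\Gamma$ which overlaps $\Lambda_9$ is shorter than $L$.

By (R2), $\Lambda_9$ splits into $\Gamma^{O(\kappa)}$ pieces, on each of which $V$ has either no rise or no fall larger than $\Gamma/8$. For $g\ge\Gamma/2$, three walls in one piece enclose a domain whose flip lowers $E_g$ by at least $\Gamma/2$. This is impossible in $s^g$ and has negligible probability under $P_g$. With Eq. \ref{three}, a regular tile therefore satisfies
\begin{eqnarray}
\#\{\text{walls of $s^{\Gamma/2}$ in }\Lambda_9\}\le\Gamma^{O(\kappa)},\qquad
\sum_{g_k\ge\Gamma}\rho_k(\Lambda)\le2\sum_{j\in\Lambda}G_\Gamma(j,j)\le\Gamma^{O(\kappa)}
\label{count}
\end{eqnarray}

\subsection{Ties are rare}

A bond is {\it soft} if, for some $g\in[\Gamma/2,4\Gamma]$, it lies between a wall $a$ of $s^g$ and a site $a'$ that is not a wall, with no wall in between, $|a-a'|\le L$ and $|V_a-V_{a'}|<m$. Cutting all the other bonds divides the sites into {\it cells}. The cell of $a$ is denoted by ${\cal C}_a$.

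The {\it local heights} of a tile are the heights in $[\Gamma/2,4\Gamma]$ of the pairs with a site in $\Lambda_8$. A regular tile is {\it good} if $\Lambda_8$ has fewer than $L$ soft bonds, and if $\Gamma$, $2\Gamma$ and the local heights are at mutual distances at least $10m$. We claim that
\begin{eqnarray}
{\rm Prob}(\Lambda\text{ is not good})\le C\frac{\Gamma^{O(\kappa)}}{\Gamma_*},\qquad
\overline{1_{\rm regular}\,\#\{\text{soft bonds in }\Lambda_8\}}\le CL_*\frac{\Gamma^{O(\kappa)}}{\Gamma_*}
\label{rare}
\end{eqnarray}

{\it Case $\mu=0$, heights.} Divide $\Lambda_{10}$ into blocks of length $\ell$. By (R2), the walls of $s^{\Gamma/2}$ are more than $4\ell$ apart, and each is the extremum of $V$ on its block. A difference of two local heights is thus a signed sum of four block extrema, with two signs of each kind. The fields inside the block that follows the leftmost of these four blocks enter only through their sum, with coefficient $\pm1$. For a given choice of blocks and signs, the probability to be below $10m$ in modulus is at most $Cm/\sqrt\ell$. There are at most $C(L/\ell)^4$ choices, which gives $C\Gamma^{-1+O(\kappa)}$. The comparison of a height with $\Gamma$ or $2\Gamma$ is identical.

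{\it Case $\mu=0$, soft bonds.} Let $l$ be soft, say with $a$ a maximum and $a\le l<a'$. After $a'$, the walk falls by at least $\Gamma/2-m$ before the next wall, if there is one. By (R2), $V\le V_a$ on $[a-\ell,a'+\ell]$. So for some $1\le n,n'\le L/\ell+1$, the maxima of $V$ on $[l-n\ell,l]$ and on $[l+1,l+1+n'\ell]$ differ by less than $m$. All these intervals are truncated at the ends of the sample. Since a wall exists, $2N>4\ell$, and one of the last two intervals keeps at least $\ell$ sites.

Measured from $V_l$ and $V_{l+1}$, the two maxima are independent. A centered walk with an exponential moment can be coupled to a Brownian motion so that their distance over $r$ steps exceeds $C\ln r+x$ with probability at most $Ce^{-cx}$ \cite{kmt}. We apply this to sums of two consecutive fields, with $x=m$. The Brownian maximum over a time at least $\ell$ has a density at most $C/\sqrt\ell$. The tile is thus regular with $l$ soft with probability at most $C(L/\ell)^2m/\sqrt\ell$. This gives the second bound of Eq. \ref{rare}, and Markov's inequality completes the first.

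{\it Case $\mu\ne0$.} By (R2), moves against the drift are at most $m$. A wall is an extremum over both adjacent domains, so one of them is shorter than $Cm$. That domain cannot end at another wall. Hence all walls and soft bonds in $\Lambda_9$ and $\Lambda_8$ respectively lie within $Cm$ of the ends of the sample. The only possible local height is $V_{2N}-V_1+O(m)$. It is within $10m$ of $\Gamma$ or $2\Gamma$ with probability at most $Cm/\sqrt N$. This proves Eq. \ref{rare}.

\subsection{Gibbs measure on a good tile}

Let $\Lambda$ be good, and let $\Lambda^\circ\subset\Lambda_5$ be the union of the cells that meet $\Lambda_4$. Call $g\in[3\Gamma/4,3\Gamma]$ {\it admissible} if its distance to the local heights is at least $m$. For such $g$, draw $s$ from $P_g$. Consider the maximal intervals $I$ of bonds touching $\Lambda_5$ on which $s=-s^g$.

If $I$ has length at least $L$, then by (R1) it contains an interval $I'$ in $\Lambda_7$ with $|\sum_{I'}\xi_l|\ge13\Gamma$. Comparing $s^g$ with the configuration made constant on $I'$ gives $\sum_{I'}s^g_l\xi_l\ge13\Gamma-2g$. Flipping $I'$ in $s$ then lowers the energy by at least $26\Gamma-6g\ge2\Gamma$. Long intervals thus have negligible probability.

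There are at most $CL^2$ shorter intervals. Each occurs with probability at most $e^{-\Delta_g(I)}$, where $\Delta_g(I)\ge0$ is the energy cost of flipping $I$ in $s^g$. There are three cases.
\begin{itemize}
\item The flip changes the number of walls by $\pm2$. The ground state around $I$ is the same for all $g'$ with $|g'-g|<m$, and $\Delta_{g'}(I)\ge0$. Hence $\Delta_g(I)\ge2m$.
\item A wall of $s^g$ lies inside $I$. Splitting $I$ there gives $\Delta_g(I)=\Delta_g(I_1)+\Delta_g(I_2)+2g\ge2m$.
\item Otherwise the flip moves a wall from $a$ to $a'$, at the cost $2|V_a-V_{a'}|$. Either this cost is at least $2m$, or all bonds of $I$ are soft.
\end{itemize}
Up to a negligible probability, $s$ therefore differs from $s^g$ in $\Lambda^\circ$ only by moves of walls inside cells. By Eq. \ref{three}, for every cell ${\cal C}\subset\Lambda^\circ$,
\begin{eqnarray}
\sum_{j\in{\cal C}}G_g(j,j)\approx\#\{\text{walls of $s^g$ in }{\cal C}\},\qquad
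G_g(i,j)\approx0\ \text{ for }i\in{\cal C},\ j\in\Lambda^\circ\setminus{\cal C}
\label{cells}
\end{eqnarray}

\subsection{One exact mode for each pair}

For admissible $g<g'$ with $g'-g\ge m$, the matrix $G_g-G_{g'}$ is a positive combination of the $\Pi_k$. The coefficient is at least $1/3$ when $g_k\in[g,g']$. If no local height lies between $g$ and $g'$, its trace on $\Lambda^\circ$ is negligible by Eq. \ref{cells}. So the modes with $g_k\in[\Gamma-5m,2\Gamma+5m]$ that are farther than $m$ from every local height have a negligible total weight in $\Lambda^\circ$.

Now take a local height $g_{ab}\in[\Gamma,2\Gamma)$, and $g,g'=g_{ab}\mp2m$. The coefficient of $\Pi_k$ is $\approx1$ for $|g_k-g_{ab}|\le m$ and $\approx0$ for $|g_k-g_{ab}|\ge3m$. The modes in between were just discarded. On $\Lambda^\circ\times\Lambda^\circ$ we thus have
\begin{eqnarray}
\sum_{|g_k-g_{ab}|\le m}\Pi_k\approx G_{g_{ab}-2m}-G_{g_{ab}+2m}
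\label{window}
\end{eqnarray}
By Eq. \ref{cells}, this matrix has negligible entries between different cells. Its trace on a cell is $\approx$ the number of the sites $a,b$ in that cell.

Suppose that $a$ or $b$ lies in $\Lambda_1$, so that $S={\cal C}_a\cup{\cal C}_b\subset\Lambda_3$. The modes in Eq. \ref{window} satisfy $\sum_k\rho_k(S)\approx2$. Using (R3) outside $\Lambda^\circ$, they also satisfy $\sum_k\rho_k(S)[2-\rho_k(S)]\approx0$. Hence
\begin{eqnarray}
\max_k\rho_k(S)\ge\frac{\sum_k\rho_k(S)^2}{\sum_k\rho_k(S)}\approx2
\end{eqnarray}
One mode $k$ therefore has all its weight in $S$, up to a negligible amount. The other modes in Eq. \ref{window} have a negligible total weight in $\Lambda^\circ$. We call $k$ and $(a,b)$ {\it partners}.

If ${\cal C}_a\ne{\cal C}_b$, consider $M=\Pi_k1_{{\cal C}_a}\Pi_k$ on the invariant plane. It has ${\rm Tr}\,M\approx1$ and ${\rm Tr}(M-M^2)=\sum_{i\in{\cal C}_a,\,j\notin{\cal C}_a}\Pi_k(i,j)^2\approx0$. We choose its eigenvectors as $u_k$ and $v_k$. If ${\cal C}_a={\cal C}_b$, any basis will do. In both cases
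\begin{eqnarray}
|g_k-g_{ab}|\le m,\qquad\sum_{j\notin{\cal C}_a}u_k(j)^2|j-a|^p+\sum_{j\notin{\cal C}_b}v_k(j)^2|j-b|^p\approx0
\label{partner}
\end{eqnarray}
where (R3) controls the distant sites.

Partners have the same scale, because local heights avoid $\Gamma$ and $2\Gamma$. The cells do not depend on the tile, so the uniqueness just proved shows that a pair has at most one partner. A mode also has at most one. Indeed, two such pairs would share a cell, and would give two local heights within $2m$ of each other.

A pair or a mode without a partner is called {\it single}. We have shown that, at the scale $\Gamma$, {\it a good tile contains no site of a single pair, and only a negligible total weight of single modes}.

\section{Construction of the unitary transformation}
\label{sec_W}

\subsection{Sum over the scales}

We form partners in both chains, at all scales $\Gamma\le N^2$. For a single mode, choose a site $x_k$ that minimizes $\sum_j\rho_k(j)|j-x_k|^p$. This minimum is at most $\frac12\sum_{i,j}\rho_k(i)\rho_k(j)|i-j|^p$. Define
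\begin{eqnarray}
{\cal T}=\sum_{\rm partners}\sum_j\left[u_k(j)^2|j-a|^p+v_k(j)^2|j-b|^p\right]
+\sum_{\rm single\ modes}\sum_j\rho_k(j)|j-x_k|^p+\sum_{\rm single\ pairs}(b-a)^p
\label{T}
\end{eqnarray}
We estimate the contribution of one tile at the scale $\Gamma$.
\begin{itemize}
\item By Eqs \ref{count} and \ref{partner}, the partners cost at most $\Gamma^{O(\kappa)}L_*^{p-1}$ times the number of soft bonds in $\Lambda_3$, plus a negligible amount.
\item For singles, the terms with $|i-j|>L$ or $b-a>L$ have a negligible mean, by Eqs \ref{loc} and \ref{strip}.
\item The other terms from singles are negligible on a good tile. They are at most $\Gamma^{O(\kappa)}L_*^p$ on a regular tile by Eq. \ref{count}, and at most $CL^{p+1}$ in any case.
\end{itemize}
By Eq. \ref{rare}, the mean cost of a tile is at most $C\Gamma^{O(\kappa)}L_*^p/\Gamma_*$. There are at most $4N/L_*$ tiles, with $L_*\le2\Gamma^\kappa\Gamma_*^2$ and $\Gamma_*\ge\Gamma^{1/4}$. The mean cost of the scale $\Gamma$ is thus at most
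\begin{eqnarray}
CN\,\Gamma^{O(\kappa)}\,\Gamma_*^{2p-3}\le CN\,\Gamma^{O(\kappa)-\alpha/2}
\end{eqnarray}
This is summable over the scales once $\kappa$ is small enough.

The modes with $|y_k|<\Gamma_0$ and the pairs with $g_{ab}<\Gamma_0$ cost at most $CN$ on average, by Eqs \ref{loc} and \ref{strip}. A pair or a mode above $g=N^2$ requires $\sum_{l=1}^{2N-1}|\zeta_l|\ge N^2-CN$. For a mode, this follows from $1\le{\rm Tr}\,G_g\le2N4^Ne^{2\sum|\zeta_l|-2g}$. This event has probability at most $Ce^{-cN^2}$, while ${\cal T}\le CN^{1+p}$ always. Altogether
\begin{eqnarray}
\overline{\cal T}\le CN
\label{Tbound}
\end{eqnarray}
For $\Gamma\le2\sqrt N$, Eqs \ref{count} and \ref{rare} also bound the mean number of single pairs at the scale $\Gamma$ by $CN\Gamma^{-3+O(\kappa)}$. With Eq. \ref{partner}, this proves (ii), however the singles are assigned.

\subsection{Assignment of the singles}

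There are as many single modes as single pairs. Order the centers $x_1\le x_2\le..$ of the former and the left sites $a_1<a_2<..$ of the latter, and assign them in this order. For a bond $l$, set $\Phi(l)=\#\{x_i\le l\}-\#\{a_i\le l\}$.

Read Eq. \ref{T} as the cost of two transports. The first moves the weight of each mode to $a$ and $b$, or to $x_k$. The second moves a unit weight from $b$ to $a$ for each single pair. Every site carries a total weight $1$ of modes and belongs to exactly one pair. The net fluxes of the two transports through $l$ therefore differ by $\pm2\Phi(l)$.

Let $\omega_j(l)\le2$ be the weight that leaves $j$ and crosses $l$. Let $d_j(l)=|j-l-\frac12|+\frac12$. For every $R>0$,
\begin{eqnarray}
2|\Phi(l)|\le\sum_j\omega_j(l)\le4R+R^{1-p}\sum_j\omega_j(l)\,d_j(l)^{p-1}
\end{eqnarray}
Take $R^p$ equal to the last sum. A weight moved over a distance $D$ contributes $\sum_{d=1}^Dd^{p-1}\le D^p$ when this sum is summed over $l$. Hence $\sum_l|\Phi(l)|^p\le C{\cal T}$.

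We also need the single pairs to be dense. Suppose that $\zeta_{l-1}$ and $\zeta_{l+1}$ have the same sign, and that $|\zeta_l|<\min(|\zeta_{l-1}|,|\zeta_{l+1}|,\Gamma_0)$. Then $(l,l+1)$ is an RG pair, because the adjacent links can only grow, and it is single. For large $\Gamma_0$ this event has positive probability for at least one parity of $l$. Disjoint triples of bonds are independent. So, for a small $c_0>0$, the largest length $R_l$ of an interval adjacent to $l$ that contains a fraction less than $c_0$ of sites $a_i$ has an exponential tail.

Exactly $|\Phi(l)|$ of the segments from $a_i$ to $x_i$ cross $l$. They start from the $|\Phi(l)|$ sites $a_i$ nearest to $l$ on one side, which lie within the distance $\max(R_l,|\Phi(l)|/c_0)$. Using $D^p\le p\sum_{d=1}^Dd^{p-1}$, we obtain
\begin{eqnarray}
\sum_i|a_i-x_i|^p\le C\sum_l\left(R_l^p+|\Phi(l)|^p\right)\le C\sum_lR_l^p+C{\cal T}
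\label{assign}
\end{eqnarray}

Every pair $(a,b)$ now has its mode $k$. Take $u_k$ and $v_k$ as the columns $a$ and $b$ of $W$, with an arbitrary oriented basis for single modes. Eq. \ref{normal} becomes Eq. \ref{main}. The triangle inequality gives ${\cal D}_p(W)\le C{\cal T}+C\sum_i|a_i-x_i|^p$. Eqs \ref{Tbound} and \ref{assign} then prove (i).

\section{Analysis of the exact eigenstates}
\label{sec_an}

\subsection{Optimality of the exponent $3/2$}

The obstruction comes from two nearly degenerate valleys, the same rare events that dominate the thermal width in Sinai's model \cite{thermal}. Take a chain with $\mu=0$, and any $W$ as in (iii). Its columns lie in the invariant planes, so $W^TG_gW$ is diagonal with entries in $[0,1]$.

Cut the sample into four quarters $I_1,..,I_4$, and let $\nu_i$ count the walls in $I_i$. Let $X$ be the diagonal matrix equal to $0$ on $I_1$, linear on $I_2$ and equal to $1$ beyond. For $p'\le2$ and every $g$, Eq. \ref{three} gives
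\begin{eqnarray}
-2\,{\rm Cov}_g(\nu_1,\nu_3)\le\|[G_g,X]\|^2_{HS}\le4\|[W,X]\|^2_{HS}\le CN^{-p'}{\cal D}_{p'}(W)
\label{lower}
\end{eqnarray}

Set $R=K\sqrt N$. On each of $I_1$ and $I_3$, require the increments of $V$ to stay within $\sqrt N$ of a profile that falls linearly by $3R$ and rises back. On $I_4$, require them to stay within $\sqrt N$ of a linear rise by $40R$. By Donsker's theorem, this has probability at least $c(K)>0$ for large $N$.

Let $Z_i=\sum_{j\in I_i}e^{-2V_j}$. Given the other quarters, the condition $|\ln(Z_1/Z_3)|\le1$ places the increment over $I_2$ in a unit interval within $C\sqrt N$ of zero. By the local limit theorem, this has probability at least $c_1/\sqrt N$, with $c_1$ independent of $K$.

We also require the range of $V$ on $I_2$ to be at most $R$. If this fails, one half of $I_2$ has a range above $R/2$. Apply Kolmogorov's inequality to that half and the density bound to the other half. The probability removed is at most $C/(K^2\sqrt N)$. For a large fixed $K$, all the conditions thus hold with probability at least $c/\sqrt N$.

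On this event take $g=10R$. No fall of $V$ exceeds $5R$, while $V$ rises by more than $39R$ on $I_4$. Up to a probability $O(e^{-c\sqrt N})$, there are therefore exactly two walls $a<b$, with the weight $e^{2(V_b-V_a)}$. With the same accuracy $b\in I_4$, and $a$ lies in $I_1$ or in $I_3$ with odds $Z_1:Z_3$. Hence $-{\rm Cov}_g(\nu_1,\nu_3)\ge e/(1+e)^2-o(1)$. Eq. \ref{lower} gives ${\cal D}_{p'}(W)\ge cN^{p'}$ on this event, which proves (iii).

\subsection{Entanglement of all eigenstates}
\label{sec_ent}

Cut the sample after the spin $n$. Let ${\cal N}(n)$ be the number of RG pairs across the cut, and $S_\tau(n)$ the entanglement entropy of ${\cal W}|\tau\rangle$. Let $P=W^T1_{j\le2n}W$, and let $e_a$ be the weight of the column $a$ on the side of the cut opposite to $a$.

The free-fermion formula \cite{vidal} reads $S_\tau(n)=\frac12{\rm Tr}\,H(Q)$, where $H$ is the binary entropy. Here $Q$ is the compression of $P$ to the span of the vectors $f_{ab}=(|a\rangle+i\tau_{ab}|b\rangle)/\sqrt2$. Their complex conjugates $f_{ab}^*$ span the orthogonal complement, so ${\rm Tr}\,Q(1-Q)\ge\sum|\langle f_{ab}^*,Pf_{ab}\rangle|^2$. The bound $H(q)\ge4\ln2\,q(1-q)$ and the concavity of $H$ then give
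\begin{eqnarray}
\frac{\ln2}{2}\sum_{(a,b)}(P_{aa}-P_{bb})^2\le S_\tau(n)\le\frac12\sum_{(a,b)}H\left(\frac{P_{aa}+P_{bb}}{2}\right)
\end{eqnarray}
Neither bound depends on $\tau$. They imply $|S_\tau(n)-\frac{\ln2}{2}{\cal N}(n)|\le C\sum_aH(e_a/2)$. With $d=d_a(2n)$, concavity gives $H(e_a/2)\le e_a\ln(2d^3)+d^{-3}$. The sum over $a$ and $n$ is at most $C{\cal D}_p(W)+CN$, so that
\begin{eqnarray}
\frac1N\sum_n\overline{\max_\tau\left|S_\tau(n)-\frac{\ln2}{2}{\cal N}(n)\right|}\le C
\label{ent}
\end{eqnarray}

It remains to count pairs, as in Refael and Moore \cite{refael}. Each chain contributes to ${\cal N}(n)$ the number of flips of $s^g_{2n}$ as $g$ increases. If $\mu\ne0$, every second flip needs an interval across the cut on which $V$ moves against the drift. The mean number of such intervals is bounded.

If $\mu=0$, the flips below $\Gamma_0$ have a bounded mean by Eq. \ref{strip}. The flips at the scale $\Gamma$ involve distinct walls of $s^\Gamma$, met before $V$ moves by more than $2\Gamma$ from its value at the cut. Their number therefore has an exponential tail, uniformly in $\Gamma$. The scales above $\sqrt N$ contribute $O(1)$ in total, since they need a range of $V$ larger than $\Gamma$.

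For large $\Gamma$, and cuts much farther than $\Gamma^2$ from the ends, Donsker's theorem applies, because Brownian ties have probability zero. For Brownian motion, the mean number of flips between $\Gamma$ and $2\Gamma$ is $\frac13\ln2$ (Theorem 1 of \cite{cheliotis}). Summing over the scales up to $\sqrt N$ gives $\frac16\ln N+o(\ln N)$ on average over the cuts. In particular the mean length of the pairs diverges.

With Eq. \ref{ent}, we conclude that for any choice of $\tau$, even one that depends on the sample,
\begin{eqnarray}
\frac1N\sum_n\overline{S_\tau(n)}=\frac{\tilde c}{6}\ln N+o(\ln N)
\end{eqnarray}
Here $\tilde c=0$ in the four phases, $\tilde c=\frac12\ln2$ on the critical lines and $\tilde c=\ln2$ at the multicritical point. These are the values predicted in \cite{berd1}.

\section{Conclusion}
\label{sec_conc}

We have shown that the Strong Disorder RG gives the exact Floquet eigenstates of the kicked random Ising chain, up to one unitary transformation of finite mean range. The RG pairs carry the long-distance structure, including the logarithmic entanglement. At criticality, the moments of the range are bounded below the order $3/2$ and unbounded above it, whatever the laws of the angles within our hypotheses.

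The locality proved here is fermionic and is averaged over sites and samples. The borderline moment $p=3/2$ remains open, as do laws without a density. We make no claim about the block procedure of \cite{monthus}. The proof uses free fermions throughout. For weakly interacting chains, Eq. \ref{main} provides a basis of exact conserved operators with controlled tails, in which the stability of the critical eigenstates could be studied.

\begin{thebibliography}{99}

\bibitem{khemani} V. Khemani, A. Lazarides, R. Moessner and S.L. Sondhi, Phys. Rev. Lett. 116, 250401 (2016).
\bibitem{else} D.V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. 117, 090402 (2016).
\bibitem{monthus} C. Monthus, {\it Periodically driven random quantum spin chains : Real-Space Renormalization for Floquet localized phases}, J. Stat. Mech. (2017) 073301.
\bibitem{fisher} D.S. Fisher, Phys. Rev. Lett. 69, 534 (1992); Phys. Rev. B 51, 6411 (1995).
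\bibitem{review} F. Igl\'oi and C. Monthus, Phys. Rep. 412, 277 (2005).
\bibitem{rsrgx} D. Pekker, G. Refael, E. Altman, E. Demler and V. Oganesyan, Phys. Rev. X 4, 011052 (2014).
\bibitem{berd1} W. Berdanier, M. Kolodrubetz, S.A. Parameswaran and R. Vasseur, {\it Floquet quantum criticality}, arXiv:1803.00019.
\bibitem{berd2} W. Berdanier, M. Kolodrubetz, S.A. Parameswaran and R. Vasseur, {\it Strong-disorder renormalization group for periodically driven systems}, arXiv:1807.09767.
\bibitem{hoyos} J.A. Hoyos, A.P. Vieira, N. Laflorencie and E. Miranda, arXiv:0704.0951.
\bibitem{juhasz} R. Juh\'asz, arXiv:2105.13139.
\bibitem{kantha} S. Kantha, C. Monthus and N. Laflorencie, arXiv:2612.25126.
\bibitem{bovier} A. Bovier and A. Faggionato, Ann. Probab. 36, 198 (2008).
\bibitem{collin} O. Collin, G. Giacomin and Y. Hu, arXiv:2401.03927.
\bibitem{fldm} D.S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E 64, 066107 (2001).
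\bibitem{duque} C.M. Duque, H.-Y. Hu, Y.-Z. You, V. Khemani, R. Verresen and R. Vasseur, Phys. Rev. B 103, L100207 (2021).
\bibitem{damanik} D. Damanik, P. Munger and W.N. Yessen, arXiv:1305.6647.
\bibitem{prosen} T. Prosen, New J. Phys. 10, 043026 (2008).
\bibitem{petrov} V.V. Petrov, {\it Sums of Independent Random Variables}, Springer (1975), chapter VII.
\bibitem{ks} H. Kunz and B. Souillard, Commun. Math. Phys. 78, 201 (1980).
\bibitem{dss} F. Delyon, B. Simon and B. Souillard, Commun. Math. Phys. 109, 157 (1987).
\bibitem{kmt} J. Koml\'os, P. Major and G. Tusn\'ady, Z. Wahrsch. Verw. Gebiete 34, 33 (1976).
\bibitem{thermal} C. Monthus and P. Le Doussal, Phys. Rev. E 65, 066129 (2002).
\bibitem{vidal} G. Vidal, J.I. Latorre, E. Rico and A. Kitaev, Phys. Rev. Lett. 90, 227902 (2003).
\bibitem{refael} G. Refael and J.E. Moore, Phys. Rev. Lett. 93, 260602 (2004).
\bibitem{cheliotis} D. Cheliotis, {\it Diffusion in random environment and the renewal theorem}, arXiv:math/0310306.

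\end{thebibliography}

\end{document}
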